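# Synthetic Controls without Pre-Treatment Fit: Identification and Optimal Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

When the pre-treatment fit is imperfect and the number of controls is fixed, Synthetic Control (SC) estimators are biased under selection on unobservables. We determine when this bias can be removed. The idiosyncratic shocks may have any serial correlation and any covariance across units, provided their non-Gaussian dependence is confined to small groups of unknown membership. The treatment effect is then identified if and only if no SC unit mismatches the treated unit by an independent Gaussian component of the factors. Whenever it is identified, an SC estimator that matches cumulants instead of outcomes is asymptotically unbiased and yields valid confidence intervals. It needs no instruments and no knowledge of the number of factors. With bounded factors, its bias vanishes uniformly, for few or many controls and however weak the factors are. In the leading case it attains the minimax rate, whose exponent is determined by the zeros of the Hermite polynomials.

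**Keywords:** synthetic control; linear factor model; selection on unobservables; cumulants; minimax rates

**JEL Codes:** C13; C21; C23

## 1 Introduction

The Synthetic Control (SC) method of Abadie and Gardeazabal (2003) and Abadie et al. (2010) estimates the counterfactual of a treated unit by a weighted average of controls. Its appeal is that the weights may reproduce the treated unit's exposure to time-varying confounders. Abadie et al. (2010) justify this when the weights fit a long pre-treatment history perfectly. Ferman and Pinto (2021) show that, with imperfect fit and a fixed number $J$ of controls, the estimator remains biased as the number $T_0$ of pre-treatment periods grows. They also report knowing of no estimator that is valid for fixed $J$ without restrictions such as serially uncorrelated shocks.

In this paper, we characterize when a valid estimator exists, construct one, and find the best attainable rate. We work in the linear factor model with an unknown number of factors and unrestricted time effects. The shocks are stationary. They are the sum of an arbitrary Gaussian vector process and of independent components that each affect at most $d$ units. The researcher chooses $d$ but does not know which units share a component. The case $d=1$ already covers both shocks that are independent across units and jointly Gaussian shocks.

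Our first result is that Gaussian factors are the only obstruction. The effect is identified, for all shock processes and all post-treatment behavior of the factors, if and only if no SC unit mismatches the treated unit by an independent Gaussian component of the factors. When this holds, a single estimator is asymptotically unbiased and gives asymptotically exact confidence intervals. It keeps the usual convex weights and changes only the predictors. When the condition fails, we give sharp bounds on the effect.

Our second result concerns bounded factors, as in Abadie et al. (2010). Here the bias vanishes at a polynomial rate, uniformly over fixed factor paths. This holds for fixed $J$ and for $J$ far larger than $T_0$, with neither good fit nor diluted weights. For $d=1$ and fixed $J$, the minimax rate for the systematic part of the error is
$$\min\{T_0^{-1/(4m)},\;T_0^{-1/2}s^{1-2m}\}.$$
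Here $s$ is the strength of the weakest factor, and $m$ is fixed by the position of the bound on the standardized factors among the largest Hermite zeros. Our estimator attains this rate without knowing $s$.

Earlier remedies for fixed $J$ restrict the covariance of the shocks. Shi et al. (2021) and Fry (2024) use additional units or series as instruments. These must be relevant for the factors and have shocks uncorrelated with those of the treated unit and its donors. Powell (2026) builds moment conditions from SC units for the controls. Such restrictions can accommodate Gaussian factors, which our model cannot, while we need no instruments and no covariance restrictions. Kato and Ohda (2023) match moments under a mixture model for outcome distributions. Ferman (2021) and Hirshberg (2021) obtain unbiasedness by spreading the weights over many controls.

The use of non-normality to overcome measurement error goes back to Geary (1942) and Reiersøl (1950). See also Bonhomme and Robin (2009), Erickson et al. (2014) and, for difference-in-differences, Kivva et al. (2023). The closest antecedents of our identification result are Bekker (1986) and Ben-Moshe (2021). Ben-Moshe gives necessary and sufficient conditions for regressions with i.i.d. data and errors that are mutually independent or jointly normal. We borrow his idea of transferring a Gaussian component into the errors. We add non-Gaussian dependence with an unknown pattern, dependent time series, unrestricted time effects and an unknown number of factors. We know of no counterpart to our uniform and minimax results in either literature. Our lower bound uses moment matching by Gaussian quadrature, as in Diakonikolas et al. (2017) and Wu and Yang (2020).

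Section 2 sets out the model and Section 3 states the results. Section 4 works through an example, Section 5 discusses practice, and Section 6 concludes. All proofs are in the Appendix.

## 2 Base Model

There are units $j=0,\dots,J$, with $J\ge2$, observed from period 1. Only unit 0 is treated, starting after period $T_0$. We estimate the effect at a date $\tau>T_0$, with $\tau-T_0$ fixed.

**Assumption 1 (potential outcomes).** Untreated and treated outcomes are
$$y^N_{jt}=c_j+\delta_t+\lambda_t\mu_j+\epsilon_{jt},\qquad y^I_{jt}=\alpha_{jt}+y^N_{jt}.$$
We observe $y_{jt}=y^I_{jt}$ if $j=0$ and $t>T_0$, and $y_{jt}=y^N_{jt}$ otherwise. The $c_j$, the $\alpha_{jt}$ and the loadings $\mu_j\in\mathbb R^F$ are fixed. The time effects $\delta_t$ are unrestricted, and the number $F\ge1$ of factors in the row vector $\lambda_t$ is unknown.

Let $\mathbf y_t$ and $\boldsymbol\epsilon_t$ stack all $J+1$ units. For $w$ in the simplex $\Delta\subset\mathbb R^J$, define
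$$v(w)=(1,-w')',\qquad b(w)=\mu_0-\sum_{j\ge1}w_j\mu_j,\qquad \Phi=\{w\in\Delta:b(w)=0\}.$$

**Assumption 2 (idiosyncratic shocks).** For a known $d\ge1$,
$$\boldsymbol\epsilon_t=\xi_t+\sum_{S:\,|S|=d}\zeta^S_t,$$
where $S$ ranges over sets of units. The processes $\xi$ and $\zeta^S$ are strictly stationary with mean zero, mutually independent, and independent of the factors. The process $\xi$ is Gaussian. Each $\zeta^S_t$ is zero outside $S$ and has a finite exponential moment.

Because $\xi$ is arbitrary, second moments are unrestricted across units and dates. Any of the $\zeta^S$ may be zero.

**Assumption 3 (factor loadings).** (i) $\Phi\neq\varnothing$. (ii) For every set $S$ of at most $d$ units, the differences $\mu_i-\mu_j$ with $i,j\notin S$ span $\mathbb R^F$.

Part (i) says that an SC unit with the right loadings exists. Part (ii) says that no combination of factors is confined to $d$ units, which is the reach allowed to a shock. It holds for loadings in general position once $J\ge F+d$. For $d=1$, this is the number of controls needed for their convex hull to have an interior.

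Given weights $\hat w$ computed before treatment, let $\hat v=v(\hat w)$ and let bars denote pre-treatment means. The demeaned estimator is $\hat\alpha_{0\tau}=\hat v'(\mathbf y_\tau-\bar{\mathbf y})$, and
$$\hat\alpha_{0\tau}-\alpha_{0\tau}=\hat v'\boldsymbol\epsilon_\tau+\mathcal E_\tau,\qquad \mathcal E_\tau=(\lambda_\tau-\bar\lambda)\,b(\hat w)-\hat v'\bar{\boldsymbol\epsilon}.\tag{1}$$
The first term is present even with known weights. We call $\mathcal E_\tau$ the *systematic error*. It is the source of the bias in Ferman and Pinto (2021), and it does not average out over post-treatment periods.

## 3 Main results

### 3.1 The cumulant SC estimator

Call a list of pairs of distinct units $\{i_1,j_1\},\dots,\{i_q,j_q\}$ *admissible* if no set of $d$ units meets every pair. This forces $q\ge2$. An *index* $I$ is an admissible list together with integer lags $h_1,\dots,h_q$. Its size is $|I|=\max\{q+1,|h_1|,\dots,|h_q|\}$.

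For each control $j$, consider the joint cumulant
$$X_j(I)=\operatorname{cum}\big(y_{0t}-y_{jt},\;y_{i_1,t+h_1}-y_{j_1,t+h_1},\;\dots,\;y_{i_q,t+h_q}-y_{j_q,t+h_q}\big).\tag{2}$$
Cumulants are multilinear and add over independent components. Those of order at least two ignore constants, and those of order at least three vanish for Gaussian vectors. Hence $c_j$, $\delta_t$ and $\xi$ drop out of (2). So does each $\zeta^S$, because some pair avoids $S$. Only the factors remain:
$$w'X(I)=\operatorname{cum}\big(\lambda_tb(w),\;\lambda_{t+h_1}(\mu_{i_1}-\mu_{j_1}),\;\dots,\;\lambda_{t+h_q}(\mu_{i_q}-\mu_{j_q})\big).\tag{3}$$
Every $w\in\Phi$ therefore solves the linear equations $w'X(I)=0$.

For a window of consecutive pre-treatment periods, let $\hat X_j(I)$ be the cumulant of the empirical distribution of the vector in (2). It uses all $t$ for which every date lies in the window. Choose $K$ with $2^{d+1}\le K\le T_0/4$ and solve the linear program
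$$\min_{w\in\Delta}\hat Q(w),\qquad \hat Q(w)=\max_{|I|\le K}\;\frac{2^{-|I|}\,|w'\hat X(I)|}{1+\max_j|\hat X_j(I)|},\tag{4}$$
taking the solution of smallest Euclidean norm.

With $g=\lfloor\sqrt{T_0}\rfloor$, there are $g$ windows of length $T_0-g+1$. The *cumulant SC weights* $\hat w$ are the average of the $g$ solutions. This averaging prevents serial correlation from tying $\hat w$ to the post-treatment shocks. From here on, $\hat\alpha_{0\tau}$ uses these weights.

### 3.2 Identification and asymptotic unbiasedness

We first treat the factors as random and hold $J$ fixed.

**Assumption 4 (common factors).** For $t\le T_0$, $\lambda_t=\lambda^\circ_t$. The process $\lambda^\circ$ is strictly stationary and independent of the shocks, with mean zero, nonsingular covariance and a finite exponential moment. The joint process $(\lambda^\circ,\xi,(\zeta^S)_S)$ is ergodic. After treatment, $\sup_{T_0}\mathbb E\|\lambda_\tau\|^2<\infty$.

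The distribution of $\lambda_\tau$ is otherwise free, which allows selection on unobservables.

Call $b\in\mathbb R^F$ a *Gaussian direction* if $\lambda^\circ=G+R$ for independent processes $G$ and $R$, with $G$ Gaussian and $R_tb=0$ for all $t$. Define
$$\Phi_G=\{w\in\Delta: b(w)\text{ is a Gaussian direction}\},\qquad \mathcal A=\{\alpha_{0\tau}+\mathbb E[\lambda_\tau]\,b(w):w\in\Phi_G\}.$$
We always have $\Phi\subseteq\Phi_G$. Two models are *observationally equivalent* if they give the same distribution to the observed panel for every $T_0$.

**Proposition 1.** *Suppose Assumptions 1 to 4 hold, $J$ is fixed, and $T_0,K\to\infty$.*

*(i) The distance from $\hat w$ to $\Phi_G$ converges in probability to zero. If $\Phi_G=\Phi$, then $\mathbb E|\mathcal E_\tau|\to0$ and $\mathbb E[\hat\alpha_{0\tau}]-\alpha_{0\tau}\to0$.*

*(ii) Every observationally equivalent model satisfying Assumptions 1 to 4 has its treatment effect in the interval $\mathcal A$.*

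*(iii) Let $\lambda_t=\lambda^\circ_t+\theta$ after treatment, for a fixed $\theta$. Add to the shocks an independent i.i.d. $N(0,\sigma^2I)$ sequence, with any $\sigma>0$. Then all but finitely many points of $\mathcal A$ are treatment effects of observationally equivalent models satisfying Assumptions 1 to 4.*

If $\Phi_G\ne\Phi$, some $\theta$ makes $\mathcal A$ nondegenerate, and no estimator is asymptotically unbiased in all the resulting models. So **the effect is identified for all shocks and post-treatment factors allowed by the assumptions if and only if $\Phi_G=\Phi$**.

The condition holds whenever no nonzero combination $\lambda^\circ_tb$ is normally distributed, for example when the factors are bounded or discrete. The weights themselves need not be unique.

The main difficulty in the proof is that admissibility discards many cumulants, including all those that a shock could contaminate. Lemma 1 shows that, at orders $2^{d+1}$ and above, the discarded cumulants of the factors can be rebuilt from the retained ones. Lemma 2 shows that only Gaussian directions escape all of these orders.

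For inference we use the pre-treatment residuals, following Andrews (2003) and Chernozhukov et al. (2021). Their stationarity requirement usually rules out a shift in the factors. Here the shift is harmless because the factors vanish from the residuals. Let $\hat H$ be the empirical distribution function of $\hat v'(\mathbf y_t-\bar{\mathbf y})$, $t\le T_0$.

**Proposition 2.** *In the setting of Proposition 1, suppose $\Phi_G=\Phi$ and $v(w)'\boldsymbol\epsilon_t$ is continuously distributed for every $w\in\Delta$. Then, for $a\in(0,1)$, the set*
$$\{x:\;a/2\le\hat H(\hat\alpha_{0\tau}-x)\le1-a/2\}$$
*covers $\alpha_{0\tau}$ with probability tending to $1-a$.*

**Remark 1.** Assumption 3(ii) cannot be dropped. Let three units have i.i.d. outcome processes, and let control 2 shift up by one after treatment. This may be a factor private to control 2. It may equally be a downward shift in a factor private to control 1, together with an upward shift in $\delta_t$. The two counterfactuals for unit 0 differ by one.

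### 3.3 Model with fixed and possibly weak factors

Proposition 1 holds the model fixed as $T_0$ grows. We now seek guarantees that are uniform over factor paths, factor strengths and $J$.

Let $\hat\Omega$ be the pre-treatment sample covariance of $\lambda_t$, and let $\mathcal D$ be the convex hull of the differences $\mu_i-\mu_j$. Let $L\ge1$ be the smallest number with the following property. For every $S$ with $|S|\le d$, each difference $\mu_i-\mu_j$ is a linear combination of differences between units outside $S$, with coefficients of $\ell_1$ norm at most $L$. It is finite by Assumption 3(ii).

**Assumption 4′ (bounded factors).** The factor path is fixed and $\hat\Omega$ is nonsingular. For constants $\rho>1$ and $B\ge1$:

(i) $(\lambda_t-\bar\lambda)\hat\Omega^{-1}(\lambda_t-\bar\lambda)'\le\rho^2$ for $t\le T_0$ and for $t=\tau$;

(ii) $L\le B$, and $b'\hat\Omega b\le B^2$ for all $b\in\mathcal D$;

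(iii) $\|\epsilon_{jt}\|_p\le Bp$ for all $j$ and $p\ge1$, and the strong mixing coefficients of $\boldsymbol\epsilon$ satisfy $\alpha_\epsilon(h)\le BJe^{-h/B}$.

Part (i) holds when the factors are bounded and $\hat\Omega$ is bounded away from singularity, conditions of the type used by Abadie et al. (2010). It implies $F\le\rho^2$. It requires neither stationarity nor convergence of the factor path.

The *strength* of the factors is the largest $s$ such that $\{b:b'\hat\Omega b\le s^2\}\subseteq\mathcal D$. With one factor, it is the standard deviation of the factor times the range of the loadings. For $s\ge0$, let $\mathcal C(s)$ be the class of models that satisfy Assumptions 1 to 3 and 4′ and have strength at least $s$.

The rate depends on how closely a bounded variable can imitate a normal one. Let $k=k(\rho,d)$ be the smallest integer $k\ge2^{d+1}$ such that no variable with mean zero, variance one and support in $[-\rho,\rho]$ has vanishing cumulants of all orders from $2^{d+1}$ to $k$. Lemma 3 shows that $k$ is finite and that
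$$k(\rho,1)=2m\qquad\text{if } z_m<\rho<z_{m+1},\ m\ge2.\tag{5}$$
Here $z_m$ is the largest zero of the probabilists' Hermite polynomial $\mathrm{He}_m$. For example, $z_2=1$, $z_3=\sqrt3$ and $z_4\approx2.33$.

**Proposition 3.** *Fix $d,\rho,B$ and $K\ge k$, and let $\eta=(\log J)^{K+2}/\sqrt{T_0}$. There is a constant $C$, depending only on $d,\rho,B,K$, such that whenever $T_0\ge C$ and $\eta\le1$,*
$$\sup_{\mathcal C(s)}\Big(\mathbb E|\mathcal E_\tau|+\big|\mathbb E[\hat\alpha_{0\tau}]-\alpha_{0\tau}\big|\Big)\le C\min\Big\{\eta^{1/k},\;\frac{\eta}{s^{k-1}}\Big\}.$$

The first bound holds with $s=0$, so it needs no condition on factor strength. The second gives the parametric rate for fixed $J$ and strong factors. Both allow $J$ to grow exponentially in a power of $T_0$, even if all the weight belongs on one control.

The next result shows that these rates cannot be improved. It covers every estimator, even one that observes the post-treatment outcomes without noise.

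**Proposition 4.** *Let $d=1$, $B\ge4$ and $z_m<\rho<z_{m+1}$ with $m\ge2$. There are $c,s_0>0$, depending only on $\rho$, such that for all $J\ge2$, $s\in[0,s_0]$ and $T_0\ge1/c$,*
$$\inf_{\tilde\alpha}\sup_{\mathcal C(s)}\mathbb E|\tilde\alpha-\alpha_{0\tau}|\ge c\min\{T_0^{-1/(4m)},\;T_0^{-1/2}s^{1-2m}\}.$$
*The infimum is over all functions of the pre-treatment panel and of $\mathbf y_\tau-\boldsymbol\epsilon_\tau$. The bound remains true with one factor and Gaussian shocks that are independent across units and periods.*

By (1), applying any demeaned weighting estimator to $\mathbf y_\tau-\boldsymbol\epsilon_\tau$ gives $\alpha_{0\tau}+\mathcal E_\tau$. So Proposition 4 bounds the systematic error of every such estimator, including those based on instruments. For $d=1$, Propositions 3 and 4 match up to a constant when $J$ is fixed, and up to powers of $\log J$ otherwise. We do not claim optimality for $d>1$.

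The intuition is that a factor bounded by $\rho$ can share its first $2m-1$ moments with a normal variable, but not its first $2m$. A factor of scale $a$ may then be visible only through cumulants of size $a^{2m}$. These are lost in sampling error once $a$ falls below $T_0^{-1/(4m)}$.

## 4 Illustration

Take two controls and one factor with variance $\Omega$. Let $(\mu_0,\mu_1,\mu_2)=(w^*,1,0)$ with $0<w^*<1$, and let the shocks be independent across units with variance $\sigma^2$.

The demeaned SC weight of Ferman and Pinto (2021) on control 1 converges to the minimizer of $\Omega(w^*-w)^2+\sigma^2\{1+w^2+(1-w)^2\}$. The resulting asymptotic bias is
$$\mathbb E[\lambda_\tau]\,\frac{\sigma^2(2w^*-1)}{\Omega+2\sigma^2}.$$
Both controls are needed as donors, so neither is available as an instrument.

With $d=1$, however, the list $\{0,1\},\{1,2\},\{2,0\}$ is admissible. Write $Z_t=(y_{0t}-y_{1t},\,y_{1t}-y_{2t},\,y_{2t}-y_{0t})$, and let $\kappa_4$ be the fourth cumulant of the factor. If $\kappa_4\neq0$, then
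$$\frac{\operatorname{cum}(y_{0t}-y_{2t},Z_t)}{\operatorname{cum}(y_{1t}-y_{2t},Z_t)}=\frac{\kappa_4\,w^{*2}(1-w^*)}{\kappa_4\,w^*(1-w^*)}=w^*.$$
This identity survives any heteroskedasticity across units, any serial correlation, and the addition of correlated Gaussian shocks.

## 5 Recommendations

A poor pre-treatment fit does not by itself rule out an SC design, even with few controls. A researcher who uses the cumulant SC estimator should argue that the confounders are non-Gaussian and affect more than $d$ units. Recessions and regime changes are natural candidates. If credible instruments exist, their linear moment conditions can be added to (4).

The assumptions on the shocks also need a defense. We require stationarity, and a volatility process common to all units' shocks would generally violate Assumption 2.

Finally, the guarantees are informative only for long pre-treatment samples, and we have not studied small-sample performance. Proposition 4 shows that slow convergence under weak, nearly Gaussian factors is a feature of the problem and cannot be avoided by another method.

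## 6 Conclusion

In a factor model with unrestricted covariance of the shocks, the bias of SC under imperfect fit can be removed exactly when the possible mismatches contain no independent Gaussian component. Matching cumulants then removes it with a fixed number of controls and without instruments. For bounded factors the correction is uniform, and in the leading case it attains the minimax rate.

## Appendix A: Proofs of the Main Results

We use the following standard results.

* **Marcinkiewicz (1939).** A variable with a finite exponential moment and finitely many nonzero cumulants is normal, possibly degenerate.
* **Uniform ergodic theorem.** Let $\boldsymbol\epsilon$ be stationary and ergodic, let $\varphi(v,\cdot)$ be continuous in $v$ on a compact set, and let $\mathbb E\sup_v|\varphi(v,\boldsymbol\epsilon_1)|<\infty$. Then $\mathbb E\sup_v|N^{-1}\sum_{t\le N}\varphi(v,\boldsymbol\epsilon_t)-\mathbb E\varphi(v,\boldsymbol\epsilon_1)|\to0$.
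* **McLeish (1975).** Let $\mathcal F_t$ be generated by the shocks up to $t$. If $Z$ has mean zero and depends on shocks dated $t+h$ or later, then $\|\mathbb E[Z|\mathcal F_t]\|_p\le6\,\alpha_\epsilon(h)^{1/(2p)}\|Z\|_{2p}$.
* **Rio (2009).** Martingale differences satisfy $\|\sum_tD_t\|_p^2\le(p-1)\sum_t\|D_t\|_p^2$ for $p\ge2$.
* **Hypercontractivity (Janson, 1997).** Under a Gaussian measure, a polynomial of degree $l$ satisfies $\|\cdot\|_4\le3^{l/2}\|\cdot\|_2$.

### A.1 Auxiliary lemmas

**Lemma 1.** *Let $A$ be a $q$-linear form on $\mathbb R^F$, with $q\ge2^{d+1}-1$. If $|A(\mu_{i_1}-\mu_{j_1},\dots,\mu_{i_q}-\mu_{j_q})|\le\varepsilon$ for all admissible lists, then $|A|\le L^q\varepsilon$ on $\mathcal D^q$.*

*Proof.* By multilinearity it suffices to consider arguments that are differences of loadings. Place the first $2^{d+1}-1$ arguments on the nodes of a complete binary tree of depth $d$. We process the nodes from the root down, attaching to each a set $S$ whose size is the node's depth. The root gets $S=\varnothing$.

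At a node with set $S$, write the argument as a combination of differences between units outside $S$, with coefficients of $\ell_1$ norm at most $L$, and expand $A$. In the term where this node holds the pair $\{i,j\}$, attach $S\cup\{i\}$ and $S\cup\{j\}$ to its two children. The final expansion has coefficients of $\ell_1$ norm at most $L^q$.

Each list in the expansion is admissible. Indeed, suppose $S^*$ meets all its pairs. If $S^*$ contains the set attached to a node, it also contains the set attached to one of that node's children. So it contains the $d$ units attached to some leaf. It also meets that leaf's pair, which avoids those units. Hence $|S^*|>d$. ∎

**Lemma 2.** *Under Assumption 4, consider the cumulants $\operatorname{cum}(\lambda^\circ_0b,\lambda^\circ_{h_1}b_1,\dots,\lambda^\circ_{h_q}b_q)$, over all lags and all $b_1,\dots,b_q$. If $b$ is a Gaussian direction, they vanish for $q\ge2$. Conversely, if they vanish for all sufficiently large $q$, then $b$ is a Gaussian direction, and $G$ and $R$ can be taken to be time-invariant linear filters of $\lambda^\circ$.*

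*Proof.* The first claim follows by adding the cumulants of $G$ and $R$.

For the converse, let $X$ be a finite linear combination of the variables $\lambda^\circ_tb$. Let $Y$ be any finite linear combination of entries of $\lambda^\circ$. By stationarity, only finitely many cumulants of $(X,Y)$ that involve $X$ are nonzero. So, near the origin,
$$\mathbb Ee^{uX+zY}=\mathbb Ee^{zY}\,e^{P(u,z)}\tag{6}$$
for a polynomial $P$ with $P(0,z)=0$.

For small real $z$, $P(\cdot,z)$ is the cumulant generating function of $X$ under the law tilted by $e^{zY}$. Marcinkiewicz's theorem gives $P(u,z)=uP_1(z)+u^2P_2(z)$. In particular $X$ is centered normal with variance $2P_2(0)$. Both sides of (6) are therefore holomorphic for $u\in\mathbb C$ and $|\mathrm{Re}\,z|$ small, and (6) holds on this whole domain.

*The polynomial $P_2$ is constant.* For real $y$, we have $|\mathbb Ee^{uX+iyY}|\le e^{P_2(0)|u|^2}$. If $\mathbb Ee^{iyY}\ne0$, let $|u|\to\infty$ along a ray on which $u^2P_2(iy)\ge0$. This gives $|P_2(iy)|\le P_2(0)$. By analyticity, $\mathbb Ee^{iyY}$ has only isolated zeros. So $P_2$ is bounded on the imaginary axis and is constant.

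*The polynomial $P_1$ is linear.* Under the law tilted by $e^{uX}$, with $u$ real, the $l$th cumulant of $Y$ is $\kappa_l(Y)+uP_1^{(l)}(0)$. Suppose $l\ge2$ is the smallest order with $P_1^{(l)}(0)\neq0$.

If $l=2$, the variance is negative for some $u$, which is impossible. If $l\ge3$, let $M_r(u)$ be the central moments of $Y$ under the tilted law. Then $M_2$ is constant and $M_l$ is affine and nonconstant. Also $M_{2l-2}$ is affine, since no partition of $2l-2$ objects has two blocks of size at least $l$. This contradicts $M_l^2\le M_2M_{2l-2}$ for large $|u|$.

Setting $u=z=i$ in (6) now gives
$$\mathbb Ee^{i(X+Y)}=\mathbb Ee^{iY}\exp\{-\operatorname{cov}(X,Y)-\operatorname{var}(X)/2\}.$$
The identity extends to $L^2$ limits. Let $\mathcal H$ be the closed linear span of the $\lambda^\circ_tb$. Let $G_t$ be the entrywise projection of $\lambda_t^\circ$ on $\mathcal H$, and let $R_t=\lambda^\circ_t-G_t$. Then $R_tb=0$. Taking $Y=0$ shows that $G$ is Gaussian, and taking $Y\perp\mathcal H$ shows that $G$ and $R$ are independent. Both are time-invariant filters because $\mathcal H$ is shift invariant. ∎

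**Lemma 3.** *The integer $k=k(\rho,d)$ is finite and satisfies (5). There is $\gamma>0$ such that every $X$ with mean zero, variance one and $|X|\le\rho$ has $\max_{2^{d+1}\le r\le k}|\kappa_r(X)|\ge\gamma$.*

*Proof.* The laws of such variables form a compact set on which cumulants are continuous. If $k$ were infinite, one of these laws would have no nonzero cumulant of order at least $2^{d+1}$. It would be normal, which is impossible. Compactness also gives $\gamma$.

The $m$-point Gauss–Hermite quadrature law is supported in $[-z_m,z_m]$ and matches the first $2m-1$ standard normal moments. So $k(\rho,1)\ge2m$ when $\rho>z_m$.

For the reverse inequality we use a test polynomial of the kind familiar from Levenshtein (1998). Let $z=z_{m+1}>\rho$ and $\pi(x)=\mathrm{He}_{m+1}(x)/(x^2-z^2)$. The Christoffel–Darboux formula gives
$$\frac{\mathrm{He}_{m+1}(x)}{x\mp z}=\sum_{l=0}^m(\pm1)^{m-l}a_l\,\mathrm{He}_l(x),\qquad a_l=\frac{m!\,\mathrm{He}_l(z)}{l!\,\mathrm{He}_m(z)}.$$
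The $a_l$ are positive because $z$ exceeds all zeros of $\mathrm{He}_l$ for $l\le m$. Subtracting the two identities shows that $\pi$ has nonnegative Hermite coefficients.

Products of Hermite polynomials also have nonnegative Hermite coefficients. Hence $\pi^2$ and $(x^2-z^2)\pi^2=\mathrm{He}_{m+1}\pi$ are even polynomials of degree at most $2m$ with nonnegative Hermite coefficients. The constant coefficient of $\pi^2$ is positive.

Suppose $\kappa_4(X)=\dots=\kappa_{2m}(X)=0$. Then
$$\sum_l\mathbb E[\mathrm{He}_l(X)]\frac{t^l}{l!}=\mathbb Ee^{tX-t^2/2}=e^{\kappa_3t^3/6}+O(t^{2m+1}).$$
So $\mathbb E\,\mathrm{He}_l(X)\ge0$ for even $l\le2m$, whatever the sign of $\kappa_3$. It follows that $\mathbb E\pi(X)^2>0$ and $\mathbb E[(X^2-z^2)\pi(X)^2]\ge0$. This contradicts $|X|\le\rho<z$. ∎

**Lemma 4.** *In the setting of Proposition 1, let $\varphi(v,\boldsymbol\epsilon)$ be continuous in $v\in v(\Delta)$, with $\mathbb E\sup_v|\varphi(v,\boldsymbol\epsilon_1)|<\infty$ and $\mathbb E\varphi(v,\boldsymbol\epsilon_1)=0$ for all $v$. Then $\mathbb E\varphi(\hat v,\boldsymbol\epsilon_\tau)\to0$.*

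*Proof.* Let $\hat v^{(l)}$ be computed from dates $1+l,\dots,T_0+l$ of the untreated panel generated by $(\lambda^\circ,\boldsymbol\epsilon)$. It shares $g-l$ windows with $\hat v$, so $\|\hat v^{(l)}-\hat v\|_1\le2l/g$. For fixed $l$, stationarity and dominated convergence give
$$\mathbb E\varphi(\hat v,\boldsymbol\epsilon_\tau)=\mathbb E\varphi(\hat v^{(l)},\boldsymbol\epsilon_{\tau+l})=\mathbb E\varphi(\hat v,\boldsymbol\epsilon_{\tau+l})+o(1).$$
Averaging over $l\le N$ yields
$$\limsup_{T_0\to\infty}|\mathbb E\varphi(\hat v,\boldsymbol\epsilon_\tau)|\le\mathbb E\sup_v\Big|N^{-1}\sum_{l\le N}\varphi(v,\boldsymbol\epsilon_l)\Big|.$$
The right side tends to zero as $N\to\infty$. ∎

### A.2 Proposition 1

**Part (i).** Define $Q$ as in (4), using population cumulants and the supremum over all indices. Each $\hat X(I)$ is consistent by the ergodic theorem. There are finitely many indices of each size, and each term in (4) is at most $2^{-|I|}$. Hence $Q$ is continuous and $\sup_\Delta|\hat Q-Q|\to_p0$.

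The zero set of $Q$ is $\Phi_G$. If $w\in\Phi_G$, then $Q(w)=0$ by (3) and Lemma 2. Conversely, suppose $Q(w)=0$. Fix $q\ge2^{d+1}-1$ and any lags, and apply Lemma 1 with $\varepsilon=0$ to
$$A(b_1,\dots,b_q)=\operatorname{cum}(\lambda^\circ_0b(w),\lambda^\circ_{h_1}b_1,\dots,\lambda^\circ_{h_q}b_q).$$
Since $\mathcal D$ spans $\mathbb R^F$, we get $A=0$. Lemma 2 then gives $w\in\Phi_G$.

In particular $\Phi_G$ is compact and convex, being defined in $\Delta$ by linear equations. The distance from a window's solution to $\Phi_G$ tends to zero in probability and, being bounded, in mean. All windows have the same distribution, so by convexity the same holds for $\hat w$.

If $\Phi_G=\Phi$, then $b(\hat w)\to0$ in $L^2$. The Cauchy–Schwarz inequality and the ergodic theorem give $\mathbb E|\mathcal E_\tau|\to0$. Lemma 4 with $\varphi=v'\boldsymbol\epsilon$ gives $\mathbb E[\hat v'\boldsymbol\epsilon_\tau]\to0$, and (1) completes the argument.

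**Part (ii).** The distribution of the observables determines $Q$ and hence $\Phi_G$. It therefore determines $\mathcal A=\{\mathbb E[v(w)'(\mathbf y_\tau-\bar{\mathbf y})]:w\in\Phi_G\}$. Every model satisfying the assumptions has its own effect in this set, because its own $\Phi$ is a nonempty subset of $\Phi_G$.

**Part (iii).** Take $w^*\in\Phi$, and let $w^1\in\Phi_G$ attain an endpoint of $\mathcal A$ other than $\alpha_{0\tau}$. For $r\in(0,1]$, put
$$\tilde v=(1-r)v(w^*)+r\,v(w^1),\qquad \kappa=r\,\theta b(w^1)\neq0.$$
It suffices to construct an equivalent model with effect $\alpha_{0\tau}+\kappa$ for all but finitely many $r$.

Let $M$ have rows $\mu_j'$, and let $U$ be the span of its columns and the vector of ones $\mathbf 1$. Let $\mathbf e_0$ be the coordinate vector of unit 0, and define $\Pi x=x-(\tilde v'x)\mathbf e_0$. Put
$$\tilde x=\Pi M\theta'=M\theta'-\kappa\mathbf e_0.$$
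This is not a multiple of $\mathbf 1$, because $v(w^*)'\tilde x=-\kappa$.

Write $\lambda^\circ=G+R$ as in Lemma 2, for the direction $b(w^1)$. Let $\nu_t$ be the added white noise and set $f_t=\tilde x'\nu_t/\|\tilde x\|^2$. The process $f$ is independent of $\nu-\tilde xf$. The new model has:

* common component $MR_t'+\tilde xf_t$, with $\tilde x$ added after treatment;
* Gaussian shocks $\xi_t+(\nu_t-\tilde xf_t)+MG_t'$, and the same $\zeta^S$;
* treatment effects $\alpha_{0t}+\kappa$.

These terms add up to the original outcomes in every period. The independence and moment requirements hold by construction. Ergodicity holds because every new process is a time-invariant function of the original ergodic process and the independent i.i.d. sequence $\nu$.

Let $\tilde U$ be the span of $\mathbf 1$ and the support of $MR_t'+\tilde xf_t$. It contains $\tilde x$. Complete $\mathbf 1$ to a basis of $\tilde U$, use the added vectors as loadings, and absorb the component along $\mathbf 1$ into $\delta_t$. The resulting factors have nonsingular covariance, so Assumptions 1, 2 and 4 hold.

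Since $\Pi$ fixes $\mathbf 1$ and $MR'_t$, we have $\tilde U\subseteq\Pi U$. Thus $\tilde v$ is orthogonal to $\tilde U$, which is Assumption 3(i).

Assumption 3(ii) says that $U$ contains no nonzero vector with at most $d$ nonzero entries. We need the same for $\tilde U$. Suppose $x\in U$ and $\Pi x\ne0$ is supported on $S$, with $|S|\le d$. Then $x$ is supported on $S\cup\{0\}$, so $0\notin S$ and $x_0\neq0$. Moreover $(\Pi x)_0=0$ gives
$$x_0=\tilde v'x=r\,v(w^1)'x.$$
For a given $S$, the vectors in $U$ supported on $S\cup\{0\}$ form a space of dimension at most one, which does not depend on $r$. So each $S$ excludes at most one value of $r$. ∎

### A.3 Proposition 2

Let $H(v,x)=\Pr(v'\boldsymbol\epsilon_1\le x)$. The distributions are continuous and $v(\Delta)$ is compact, so $H$ is uniformly continuous. Bracket indicators by Lipschitz functions and apply the uniform ergodic theorem. This shows that the empirical distribution function of $v'\boldsymbol\epsilon_t$ converges in probability to $H(v,x)$, uniformly in $(v,x)$.

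By Proposition 1(i), the average absolute difference between the residuals and $\hat v'\boldsymbol\epsilon_t$ is $o_p(1)$. Hence $\sup_x|\hat H(x)-H(\hat v,x)|\to_p0$. Together with (1), this gives
$$\hat H(\hat\alpha_{0\tau}-\alpha_{0\tau})=H(\hat v,\hat v'\boldsymbol\epsilon_\tau)+o_p(1).$$
For continuous $\psi$ on $[0,1]$, apply Lemma 4 to $\varphi(v,\boldsymbol\epsilon)=\psi(H(v,v'\boldsymbol\epsilon))-\int_0^1\psi$. It follows that the right side converges in distribution to the uniform law on $[0,1]$. ∎

### A.4 Proposition 3

Throughout, $C$ depends only on $d,\rho,B,K$. Absorb $\bar\lambda\mu_j$ into $c_j$, so that $\bar\lambda=0$ and $|\lambda_t(\mu_i-\mu_j)|\le\rho B$. Let $p=2K\log(J+1)$. In Steps 1 to 3 we fix one window.

**Step 1: sample moments.** Drop the unit fixed effects from the series in (2). Let $Z_t$ be the product of any subset of these series, minus its expectation. It depends on shocks dated $t-K$ to $t+K$, and $\|Z_t\|_{2p}\le Cp^K$ by Hölder's inequality. Since $(BJ)^{1/(2p)}\le C$, McLeish's inequality gives
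$$\|\mathbb E[Z_t|\mathcal F_{t+K-h}]\|_p\le Cp^Ke^{-h/(2Bp)},\qquad h\ge0.$$
Write
$$Z_t=\sum_{h\ge0}\big(\mathbb E[Z_t|\mathcal F_{t+K-h}]-\mathbb E[Z_t|\mathcal F_{t+K-h-1}]\big).$$
For each $h$, the summands are martingale differences in $t$. Applying Rio's inequality and summing over $h$ shows that the time average of $Z_t$ has $L^p$ norm at most $Cp^{K+3/2}/\sqrt{T_0}$.

Let $D$ be the largest absolute value of these averages, over all controls $j$, all $|I|\le K$ and all subsets. There are at most $C(J+1)^{2K}$ of them, and $(J+1)^{2K/p}=e$. Hence $\mathbb ED\le C\eta$. The same argument gives $\mathbb E\max_j|\bar\epsilon_j|\le C\eta$.

**Step 2: sample cumulants.** Let $X^\lambda_j(I)$ be the sample cumulant computed from the factor parts of the series alone. By stationarity of the shocks, the expected sample moments are the moments of a convolution. Its two components are the empirical law of the factor parts and the law of the shock parts. The shock parts have zero joint cumulant by admissibility, so the cumulant of the convolution is $X^\lambda_j(I)$.

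Cumulants are polynomials in moments, and the moments of the convolution are bounded by $C$. So, when $D\le1$,
$$|\hat X_j(I)-X^\lambda_j(I)|\le CD,\qquad|\hat X_j(I)|\le C.$$
Any $w^*\in\Phi$ satisfies $w^{*\prime}X^\lambda(I)=0$, so $\hat Q(w^*)\le CD$. The window's solution $w$ therefore satisfies
$$|w'X^\lambda(I)|\le CD\qquad\text{for all }|I|\le K.\tag{7}$$

**Step 3: the mismatch.** Let $b=b(w)$ and $\beta=(b'\hat\Omega b)^{1/2}$. Suppose $\beta>0$, and put $u=b/\beta$ and $\beta_+=\max\{\beta,s\}\le B$. We have $b\in\mathcal D$ because $w\in\Delta$, and $su\in\mathcal D$ by the definition of strength. So $\beta_+u\in\mathcal D$.

For $2^{d+1}\le r\le k$, apply Lemma 1 to the window cumulant $\operatorname{cum}(\lambda_tb,\lambda_tb_1,\dots,\lambda_tb_{r-1})$, using (7) with zero lags. Evaluating at $b_1=\dots=b_{r-1}=\beta_+u$ gives
$$\beta\,\beta_+^{r-1}\,|\kappa_r(\lambda_tu)|\le CD,$$
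where $\kappa_r$ refers to the empirical law over the window.

Over the full pre-treatment sample, $\lambda_tu$ has mean zero and variance one, and $|\lambda_tu|\le\rho$. By Lemma 3, one of these cumulants is at least $\gamma$ in absolute value over the full sample. The window omits fewer than $\sqrt{T_0}$ periods, which changes each cumulant by at most $C/\sqrt{T_0}\le\gamma/2$. Since $\beta_+\le B$, we obtain
$$\beta\max\{\beta,s\}^{k-1}\le CD.$$
This also holds when $D>1$, since the left side is at most $B^k$. Thus $\beta\le C\min\{D^{1/k},D/s^{k-1}\}$, and Jensen's inequality gives
$$\mathbb E\beta\le C\min\{\eta^{1/k},\eta/s^{k-1}\}.\tag{8}$$

**Step 4: the error.** By the triangle inequality, (8) also holds for the averaged weights $\hat w$. By Assumption 4′(i),
$$|\mathcal E_\tau|\le\rho\,\{b(\hat w)'\hat\Omega\,b(\hat w)\}^{1/2}+2\max_j|\bar\epsilon_j|.$$
Since $\eta\le1$ and $s\le B$, $\eta$ is at most a constant times the right side of (8). This bounds $\mathbb E|\mathcal E_\tau|$.

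Finally, the solution $w$ for the window ending at $T_0-h$ is $\mathcal F_{T_0-h}$-measurable. So
$$|\mathbb E[v(w)'\boldsymbol\epsilon_\tau]|\le2\,\mathbb E\max_j\big|\mathbb E[\epsilon_{j\tau}|\mathcal F_{T_0-h}]\big|\le Cp\,e^{-h/(2Bp)}.$$
Averaging over $h=0,\dots,g-1$ gives $|\mathbb E[\hat v'\boldsymbol\epsilon_\tau]|\le Cp^2/g\le C\eta$. The bound on the bias follows from (1). ∎

### A.5 Proposition 4

Here constants depend only on $\rho$. Let $a=\max\{2s,T_0^{-1/(4m)}\}$, which is as small as needed when $s_0$ is small and $T_0$ is large.

**Construction.** For $u\in[0,1/4]$, take one factor, $c_j=\delta_t=0$, and
$$\mu_0=ae^{-u}/2,\qquad\mu_1=ae^{u},\qquad\mu_j=0\quad(j\ge2).$$
The shocks are independent $N(0,1-\mu_j^2)$. Since $\mu_0/\mu_1\in[1/4,1/2]$, Assumption 3 holds with $L\le4$.

Set $\lambda_\tau=e^{-u}$ and $\alpha_{0\tau}=-ae^{-2u}/2$. Then $\mathbf y_\tau-\boldsymbol\epsilon_\tau=(0,a,0,\dots,0)'$ for every $u$. The effects at $u$ and at $0$ differ by at least $au/2$.

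As a prior, draw the pre-treatment factors i.i.d. from the $m$-point Gauss–Hermite law. This law has mean zero, variance one and support in $[-z_m,z_m]$, and $1\le z_m<\rho$. For large $T_0$, the realized model therefore belongs to $\mathcal C(s)$ with prior probability at least $7/8$.

**Distance between the distributions.** Only the law of $(y_{0t},y_{1t})$ depends on $u$. Its covariance $\Sigma$ does not, because $\mu_0\mu_1=a^2/2$. Multiplying by $\Sigma^{-1/2}$ gives
$$Z=\nu_u\lambda_t+N(0,I-\nu_u\nu_u'),\qquad\nu_u=\Sigma^{-1/2}(\mu_0,\mu_1)',$$
with $\|\nu_u\|\le Ca$ and $\|\nu_u-\nu_0\|\le Cau$. By Mehler's formula, the density of $Z$ relative to $N(0,I_2)$ is
$$f_u=\sum_{l\ge0}h_lH_l(\nu_u),\qquad h_l=\frac{\mathbb E\,\mathrm{He}_l(\lambda_t)}{\sqrt{l!}},\qquad H_l(\nu)=\frac{\|\nu\|^l}{\sqrt{l!}}\,\mathrm{He}_l\Big(\frac{\nu'Z}{\|\nu\|}\Big).$$
Moment matching gives $h_l=0$ for $1\le l<2m$. Cramér's bound $|\mathrm{He}_l(x)|\le1.09\sqrt{l!}\,e^{x^2/4}$ gives $|h_l|\le C$.

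All norms of functions below are under $N(0,I_2)$. Since $\langle H_l(\nu),H_l(\tilde\nu)\rangle=(\nu'\tilde\nu)^l$,
$$\|H_l(\nu_u)-H_l(\nu_0)\|_2=\|\nu_u^{\otimes l}-\nu_0^{\otimes l}\|\le l\,(Ca)^lu.$$
Hypercontractivity and summation over $l\ge2m$ give $\|f_u-f_0\|_4\le Ca^{2m}u$ for small $a$.

Next, $f_0$ is a mixture of the density ratios of $N(\nu_0x,I-\nu_0\nu_0')$, with $|x|\le z_m$. When $\|\nu_0\|^2\le1/4$, a direct Gaussian integration shows that the reciprocals of these ratios have uniformly bounded $L^2$ norm. By convexity, $\|1/f_0\|_2\le C$. The $\chi^2$ divergence for one period is thus at most
$$\|f_u-f_0\|_4^2\,\|1/f_0\|_2\le Ca^{4m}u^2.$$

**Conclusion.** Take $u=c_1T_0^{-1/2}a^{-2m}\le c_1$, with $c_1$ small. By Pinsker's inequality, the laws of the data under the two priors are within $1/2$ in total variation.

Under one of the two priors, any estimator then errs by at least $au/4$ with probability at least $1/4$. Discarding the paths outside $\mathcal C(s)$ leaves probability at least $1/8$. Some model in $\mathcal C(s)$ therefore has risk at least
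$$\frac{au}{32}=\frac{c_1}{32}\,T_0^{-1/2}a^{1-2m}\ge c\min\{T_0^{-1/(4m)},\,T_0^{-1/2}s^{1-2m}\}.\qquad∎$$
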